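# How Many Best Responses Does It Take to Sell Information?

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study revenue maximization in the model of Bergemann, Bonatti and Smolin when the buyer's actions are accessible only through a best response oracle. For $n$ states and $k$ buyer types, Cai and Velegkas compute a menu within additive $\varepsilon$ of the optimal revenue in time polynomial in $k$ and $(n/\varepsilon)^{n^2}$. They ask whether the dependence on $n$ can be improved. We show that the number of oracle queries needed is
$$\Big(\Theta\big(\min\{\sqrt{k/\varepsilon},\,1/\varepsilon\}\big)\Big)^{n-1}$$
for all $n,k\ge2$ and all $\varepsilon$ below an absolute constant. The constants in the $\Theta$ are absolute. The upper bound is deterministic, and it is also achievable as a running time, up to a fixed polynomial factor. The lower bound holds for randomized algorithms that may output menus of any size. In particular, there is no PTAS for general $n$, even with two types. We also show that a constant additive approximation is NP-hard on two-type instances whose best response oracle runs in polynomial time.

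## 1 Introduction

To price a forecast, a seller needs to know what her customers would do with it. Their options, such as routes or production plans, may be far too numerous to list. Often, however, she can solve their decision problem for any given belief. This paper determines how many times she must do so.

We work in the model of Bergemann, Bonatti and Smolin [2]. A buyer has a private prior over $n$ states, called his type, and must choose an action. The seller knows the distribution over the $k$ possible types and posts a menu of priced statistical experiments. Cai and Velegkas [5] showed that a linear program finds the optimal menu when the actions are listed explicitly. For large action spaces they introduced the *best response (BR) oracle*, which maps a belief to an optimal action, and gave an additive FPTAS for constant $n$. For revenue loss $O(\varepsilon)$, their algorithm collects actions with $O(k\,n^{n^2}/\varepsilon^{2(n^2+n)})$ queries and then runs in time polynomial in that number. Their first open question asks for an FPTAS, or at least a PTAS, with better dependence on $n$.

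The answer is governed by the quantity
$$R=\min\{\sqrt{k/\varepsilon},\ 1/\varepsilon\}.$$

> **Result I:** A menu within $\varepsilon$ of the optimal revenue can be computed deterministically with $(165R)^{n-1}$ queries. It can also be computed in time $(55R)^{n-1}$ times a fixed polynomial in the input size. (Theorems 3 and 4)

Thus the exponent drops from order $n^2$ to $n-1$, and $n$ disappears from the base. With two states, for example, $O(k/\varepsilon^{12})$ queries become $O(R)$. The next result shows that only the constant in the base can be improved.

> **Result II:** For all $n,k\ge2$ and $\varepsilon\le10^{-5}$, every randomized algorithm needs $(10^{-8}R)^{n-1}$ queries. With two types and $\varepsilon=10^{-8}$, it needs $2^{n-1}/6$ queries. (Theorem 8)

With one type, $n+1$ queries suffice, since it is optimal to sell full information at its value. So the exponential cost appears with the second type.

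The hardness result in [5] concerns instances in which the buyer's own problem is NP-hard. We show that the seller's problem can be hard when the buyer's is easy.

> **Result III:** For some constant $\varepsilon>0$, coming within $\varepsilon$ of the optimal revenue is NP-hard on two-type instances that have a polynomial-time BR oracle. Under the Exponential Time Hypothesis (ETH), every sufficiently small fixed $\varepsilon$ requires time $(1/\varepsilon)^{\Omega(n)}$. (Theorem 14)

**Our Approach.** For the upper bound, we find $(O(1/\sqrt\delta))^{n-1}$ actions that contain a $\delta$-best response to every belief. The square root comes from discretizing the *sum* of a scaled belief and its best response, rather than the belief alone. An error of $\delta$ in the buyer's values costs $O(\min\{k\delta,\sqrt\delta\})$ in revenue, which explains the form of $R$.

For the lower bound, both estimates must be tight on the same instance. We build an equal-revenue instance with a scaling symmetry that maps each type to the next, and we improve one hidden action by about $\delta$. A seller who knows this action can give each type an experiment that makes the action useful to that type alone. The resulting gains add up along the chain of incentive constraints. A seller who does not know the action could try offering experiments for all candidates at once. The symmetry defeats this: no menu does well both for a hidden action and for its rescaled copy.

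### 1.1 Related Work

**Relationship with Algorithms for Selling Information.** To our knowledge, [5] gives the best previous bound in the oracle model. Li, Ravi, Singh, Yi and Zhang [13] handle large state spaces by sampling, at a cost polynomial in the number of actions. Result II shows that a BR oracle cannot replace that dependence. Bergemann, Cai, Velegkas and Zhao [3] compare optimal menus with selling full information. Fujii and Sakaue [9] prove hardness results for Bayesian persuasion with combinatorial actions. There the sender has her own preferences over actions, whereas our seller cares only about payments.

**Relationship with Polytope Approximation.** The rate $\delta^{-(n-1)/2}$ is the classical one of Dudley [7] and of Bronshtein and Ivanov [4]. Naszódi, Nazarov and Ryabogin [15] obtain it with a constant that is singly exponential in the dimension, and Kamenev [11] studies adaptive constructions from support functions. Lemmas 5 and 6 adapt this line of argument to the simplex and count every oracle call. They use Minty's parametrization of monotone maps [14].

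**Relationship with Pricing and Contracts.** Repairing approximate incentive compatibility by discounts, as in Lemma 7, is a standard device; see [5, 6]. Balseiro, Besbes and Castro [1] show that relaxing incentive constraints by $\delta$ can be worth order $\sqrt\delta$ in revenue. Dütting, Feldman, Gal-Tzur and Rubinstein [8] prove query lower bounds for exactly optimal contracts by hiding a perturbation in an equal-revenue instance in which each query tests few candidates. Our lower bound follows that general plan with a different construction.

## 2 Preliminaries

**Model and Notation.** The states are $\Omega=\{0,1,\dots,d\}$, where $d=n-1\ge1$. The action set $A$ is finite, and action $a$ has rational payoff $u_{\omega,a}\in[0,1]$ in state $\omega$. The buyer's type is drawn from a distribution $F$ on a set $\Theta$ of at most $k$ priors. We write $\circ$ for the coordinatewise product, $\mathbf 1$ for the all-ones vector, $|\cdot|$ for the Euclidean norm, and $[m]=\{1,\dots,m\}$.

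**Experiments and Their Value.** An experiment $E$ is a finite list of *signals* $x\in\mathbb R^\Omega_{\ge0}$ that sum to $\mathbf 1$. Here $x_\omega$ is the probability of sending $x$ in state $\omega$. The value of $E$ to type $\theta$ is
$$V_\theta(E)=\sum_{x\in E}h(\theta\circ x),\qquad\text{where } h(y)=\max_{a\in A}\sum_\omega y_\omega u_{\omega,a}.$$
We write $V^B_\theta(E)$ for the value when the buyer is restricted to $B\subseteq A$. The *null experiment* $E_0$ has the single signal $\mathbf 1$. The *fully informative experiment* has the unit vectors as its signals.

**Menus.** A menu is a finite set of options $(E,t)$ with prices $t\in[0,1]$, always including $(E_0,0)$. Type $\theta$ picks an option maximizing $V_\theta(E)-t$, breaking ties in the seller's favor. The revenue $\mathrm{Rev}$ is the expected payment, and $\mathrm{OPT}$ is its maximum over all menus. A menu is *$\varepsilon$-optimal* if $\mathrm{Rev}\ge\mathrm{OPT}-\varepsilon$.

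An assignment $\theta\mapsto(E_\theta,t_\theta)$ of options is *$\delta$-IC* if no type gains more than $\delta$ by switching to another type's option or to $(E_0,0)$.

**The Oracle Model.** Given a belief, the BR oracle returns an optimal action together with its payoff vector. The input consists of $\Theta$, $F$, a rational $\varepsilon\in(0,1]$, and a bound $L$ on the bit length of these data and of any action with its payoffs.

Let $Q(n,k,\varepsilon)$ be the least worst-case number of queries with which a randomized algorithm can output, on every instance, an $\varepsilon$-optimal menu with probability at least $2/3$. This definition restricts neither the running time nor the size of the menu.

We use two known results.

**Fact 1** (Cai and Velegkas [5]). *If the payoff matrix is given explicitly, an optimal menu with one option per type can be computed in polynomial time.*

**Fact 2** (Grötschel, Lovász and Schrijver [10, Chapter 6]). *For a rational polytope whose vertices or defining inequalities have a known bound on their bit length, linear optimization and separation reduce to each other. Either oracle also suffices to write a rational point of the polytope as a convex combination of affinely independent vertices. The reductions take time polynomial in the dimension and the bit lengths.*

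## 3 Algorithms with a Best Response Oracle

In this section we prove the two upper bounds.

**Theorem 3.** *A deterministic algorithm computes an $\varepsilon$-optimal menu with at most $(165R)^{n-1}$ queries, in time polynomial in this number, $k$ and $L$.*

**Theorem 4.** *A deterministic algorithm computes an $\varepsilon$-optimal menu in time $(55R)^{n-1}\cdot\mathrm{poly}(n,k,L)$. The menu has at most $k$ non-null experiments, each with at most $n+k+2$ signals.*

Throughout the section, let $M=\lceil4R\rceil\le5R$ and $\delta=1/M^2$. Then
$$2\min\{k\delta,\sqrt\delta\}\le\varepsilon/2.\tag{1}$$

### 3.1 Finding a Small Set of Actions

Dropping coordinate $0$ identifies beliefs with points of $D=\{p\in\mathbb R^d_{\ge0}:\sum_ip_i\le1\}$. The expected payoff of action $a$ is
$$f_a(p)=u_{0,a}+w_a\cdot p,\qquad w_a=(u_{i,a}-u_{0,a})_{i\in[d]}\in[-1,1]^d.$$
For nonempty $B\subseteq A$, let $f_B=\max_{a\in B}f_a$ and
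$$\phi_B(z)=\max_{p\in D}\Big\{z\cdot p-\tfrac d2|p|^2-f_B(p)\Big\}.$$
Enlarging $B$ can only decrease $\phi_B$. We use the grid
$$\Gamma=\Big\{z\in\tfrac1M\mathbb Z^d:\ z_i\ge-1\text{ for all }i,\ \ \sum_i(z_i+1)\le3d\Big\}.$$
Its size is $|\Gamma|=\binom{3dM+d}{d}\le(e(3M+1))^d\le(55R)^d$. For any $p\in D$ and $a\in A$, rounding each coordinate of $dp+w_a$ down to a multiple of $1/M$ gives a point of $\Gamma$.

The first lemma says that it suffices to control $\phi_B$ on the grid.

**Lemma 5.** *Suppose that*
$$\phi_B(z)\le\phi_A(z)+\delta/2\quad\text{for all }z\in\Gamma.\tag{2}$$
*Then $0\le V_\theta(E)-V^B_\theta(E)\le\delta$ for every type $\theta$ and experiment $E$.*

*Proof of Lemma 5.* Fix $p\in D$ and a best response $a$ to $p$. Let $z\in\Gamma$ be the rounding of $z^\circ=dp+w_a$, so that $|z-z^\circ|^2\le d\delta$. Put $c=z\cdot p-\frac d2|p|^2$. Whenever $p+\xi\in D$, we have $f_A(p+\xi)\ge f_A(p)+w_a\cdot\xi$. Hence
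$$\begin{aligned}z\cdot(p+\xi)-\tfrac d2|p+\xi|^2-f_A(p+\xi)&\le c-f_A(p)+(z-z^\circ)\cdot\xi-\tfrac d2|\xi|^2\\&\le c-f_A(p)+\frac{|z-z^\circ|^2}{2d}.\end{aligned}$$
So $\phi_A(z)\le c-f_A(p)+\delta/2$. By (2),
$$c-f_B(p)\le\phi_B(z)\le c-f_A(p)+\delta.$$
Thus $0\le f_A-f_B\le\delta$ on $D$. Averaging over the posteriors that $E$ induces for $\theta$ proves the lemma. $\square$

**Lemma 6.** *A set $B$ satisfying (2) can be found with at most $2|\Gamma|+1$ queries, in time $\mathrm{poly}(|\Gamma|,L)$.*

*Proof of Lemma 6.* Initialize $B$ with the answer to an arbitrary query. Process the points $z\in\Gamma$ in turn, as follows.

1. Compute the maximizer $p$ in the definition of $\phi_B(z)$. Query $p$, and let $a$ be the answer.
2. If $f_a(p)>f_B(p)+\delta/2$, add $a$ to $B$ and return to step 1. Otherwise move to the next $z$.

The maximization in step 1 is a convex quadratic program, which can be solved exactly in polynomial time [12].

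When we leave $z$, the maximizer $p$ satisfies $f_A(p)\le f_B(p)+\delta/2$. This gives $\phi_A(z)\ge\phi_B(z)-\delta/2$, and the inequality persists as $B$ grows.

It remains to count the additions. Suppose $a$ is added at $p$, and $a'$ is added later at $p'$. Then $f_{a'}(p')-f_a(p')>\delta/2$ and $f_a(p)-f_{a'}(p)\ge0$. Summing gives $(w_{a'}-w_a)\cdot(p'-p)>\delta/2$. Since $|x+y|^2\ge4x\cdot y$ for all vectors $x,y$,
$$|(dp'+w_{a'})-(dp+w_a)|^2>2d\delta.$$
Two points that round to the same grid point have squared distance at most $d\delta$. So different additions give different points of $\Gamma$, and there are at most $|\Gamma|$ additions. Apart from these and the initial query, there is one query per grid point. $\square$

### 3.2 Computing the Menu

We next bound the cost of repairing approximate incentive constraints.

**Lemma 7.** *Given a $\delta$-IC assignment $(E_\theta,t_\theta)_{\theta\in\Theta}$, one can change the prices, without any queries, so that in the resulting menu each type $\theta$ pays at least $t_\theta-\varepsilon/2$.*

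*Proof of Lemma 7.* By (1), it suffices to give one rule that loses at most $2\sqrt\delta$ and one that loses at most $2k\delta$.

The first rule multiplies all prices by $1-\sqrt\delta$. Suppose $\theta$ then chooses an option that was originally $(E,t)$. We have
$$V_\theta(E)-(1-\sqrt\delta)t\ \ge\ V_\theta(E_\theta)-(1-\sqrt\delta)t_\theta\ \ge\ V_\theta(E)-t-\delta+\sqrt\delta\,t_\theta.$$
So $t\ge t_\theta-\sqrt\delta$, and he pays at least $t_\theta-2\sqrt\delta$.

For the second rule, number the types so that $t_1\le t_2\le\cdots$, and give the null option index $0$. Replace $t_j$ by $t_j'=\max\{0,t_j-2j\delta\}$. If $t_j'=0$, then $t_j\le2k\delta$ and there is nothing to prove for type $j$. Otherwise the discount on option $j$ exceeds the discount on every earlier option by at least $2\delta$. Type $j$ therefore chooses an option $i\ge j$ and pays at least $t_i-2k\delta\ge t_j-2k\delta$. $\square$

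*Proof of Theorem 3.* Find $B$ by Lemma 6, using at most $3(55R)^d\le(165R)^d$ queries. By Lemma 5, an assignment that is $0$-IC for one of the action sets $A$ and $B$ is $\delta$-IC for the other. Applying Lemma 7 to an optimal menu for $A$ shows that the optimal revenue for $B$ is at least $\mathrm{OPT}-\varepsilon/2$.

Compute an optimal menu for $B$ by Fact 1, and apply Lemma 7 again. The resulting menu earns at least $\mathrm{OPT}-\varepsilon$ with action set $A$. $\square$

To make the running time linear in $|\Gamma|$, we use a linear program whose dimension does not depend on $|B|$.

*Proof of Theorem 4.* We first construct $B$ by treating the grid points separately. A query gives the value and a supergradient of the concave objective that defines $\phi_A(z)$. So the deterministic ellipsoid method [10, Chapter 4] estimates $\phi_A(z)$ to within $\delta/4$ in time $\mathrm{poly}(n,L)$. Do this for every $z\in\Gamma$, and let $B$ be the set of all actions returned. Each run is also a valid run for the action set $B$, so its output is within $\delta/4$ of $\phi_B(z)$ as well. Hence (2) holds, and $|B|\le|\Gamma|\cdot\mathrm{poly}(n,L)$.

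Define the polytopes
$$X=\Big\{(x,y)\in\mathbb R^\Omega_{\ge0}\times\mathbb R^\Theta:\ \sum_\omega x_\omega=n,\ \ h(\theta'\circ x)\le y_{\theta'}\le n\ \text{ for all }\theta'\in\Theta\Big\},$$
$$Y_\theta=\mathrm{conv}\bigcup_{a\in B}\Big\{\Big(x,\,y,\,\sum_\omega\theta_\omega x_\omega u_{\omega,a}\Big):(x,y)\in X\Big\}.$$
The defining inequalities of $X$, and hence the vertices of $Y_\theta$, have bit length $\mathrm{poly}(n,k,L)$. Separation over $X$ takes at most $k$ queries. Optimization over $Y_\theta$ takes $|B|$ optimizations over $X$. By Fact 2, we can therefore separate over $Y_\theta$, and solve the following program, in time $|B|\cdot\mathrm{poly}(n,k,L)$:
$$\begin{aligned}\max\quad&\sum_\theta F(\theta)\,t_\theta\\
\text{s.t.}\quad&s_\theta-t_\theta\ge y^{\theta'}_\theta-t_{\theta'}-\delta&&\forall\theta,\theta',\\
&s_\theta-t_\theta\ge h(\theta)-\delta&&\forall\theta,\\
&(\mathbf 1,y^\theta,s_\theta)\in Y_\theta,\quad0\le t_\theta\le1&&\forall\theta.\end{aligned}$$

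The value of this program is at least $\mathrm{OPT}$. To see this, let $(E_\theta,t_\theta)$ be the choice of $\theta$ from an optimal menu. Write the nonzero signals of $E_\theta$ as $\alpha_ix^i$ with $\sum_\omega x^i_\omega=n$. The weights $\alpha_i$ sum to $1$. Lift each $x^i$ to $Y_\theta$ by taking $y_{\theta'}=h(\theta'\circ x^i)$ and the best action in $B$ for $\theta$. The weighted average of these points is $(\mathbf 1,y^\theta,s_\theta)$, with $y^\theta_{\theta'}=V_{\theta'}(E_\theta)$ and $s_\theta=V_\theta^B(E_\theta)$. By Lemma 5, this is feasible.

Conversely, take an optimal solution. By Fact 2, write $(\mathbf 1,y^\theta,s_\theta)=\sum_i\alpha_i(x^i,y^i,s^i)$ using at most $n+k+2$ vertices of $Y_\theta$. The signals $\alpha_ix^i$ form an experiment $E_\theta$. Each vertex satisfies $s^i\le h(\theta\circ x^i)$ and $y^i_{\theta'}\ge h(\theta'\circ x^i)$. Hence $V_\theta(E_\theta)\ge s_\theta$ and $V_{\theta'}(E_\theta)\le y^\theta_{\theta'}$. The assignment $(E_\theta,t_\theta)$ is therefore $\delta$-IC, and Lemma 7 turns it into an $\varepsilon$-optimal menu. $\square$

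## 4 A Matching Lower Bound

We now show that Theorem 3 is tight in all three parameters.

**Theorem 8.** *Let $n\ge2$ and $K\ge k\ge2$ be integers. If $\varepsilon\le k/(40000K^2)$, then*
$$Q(n,k,\varepsilon)\ge\tfrac16(K/24)^{n-1}.$$
*Consequently, $Q(n,2,10^{-8})\ge2^{n-1}/6$, and for all $n,k\ge2$ and $\varepsilon\le10^{-5}$,*
$$(10^{-8}R)^{n-1}\ \le\ Q(n,k,\varepsilon)\ \le\ (165R)^{n-1}.$$

We first describe the instances, then analyze their revenue, and finally bound what one query can reveal.

### 4.1 The Instances

Set
$$\eta=\frac1{12K},\qquad\lambda=1+\eta,\qquad\gamma=\frac{\eta^2}4,\qquad g_m=\frac{\lambda^m}4.$$
Since $\lambda^{2K+2}\le e^{3K\eta}=e^{1/4}<4/3$, we have
$$1/4\le g_m\le1/3\qquad\text{for }0\le m\le2K+2.\tag{3}$$

**Actions.** Let $G=\{g_m:m\ge0,\ g_m\le1\}$ and $A=(G\cup\{\bot\})^d$. For $g\in G$, put $c(g)=g$ and $c'(g)=1/g$. Put $c(\bot)=1$ and $c'(\bot)=0$. Action $b$ has *losses*
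$$\ell_0(b)=\frac1d\sum_{i=1}^dc(b_i),\qquad\ell_i(b)=c'(b_i)\quad(i\in[d]).$$

Let $H_m=\{g_1,\dots,g_m\}^d$. Each set $P\subseteq H_{K+2}$ of *planted* actions defines an instance $I_P$. Its losses are $\ell^P_\omega(b)=(1-\gamma)\ell_\omega(b)$ for $b\in P$, and $\ell^P_\omega(b)=\ell_\omega(b)$ otherwise. Its payoffs are
$$u_{\omega,b}=1-\ell^P_\omega(b)/4\in[0,1].$$
We abbreviate $P=\{a\}$ by $a$.

**Types.** All the instances have the same types and the same type distribution. For $j\in[k]$, let
$$r_j=g_{K+2+j},\qquad\theta^j=\frac{(1,\ r_j^2/d,\ \dots,\ r_j^2/d)}{1+r_j^2},\qquad v_j=\frac{r_j}{4(1+r_j^2)}.$$
By (3),
$$\frac1{17}\le v_j\le\frac1{12},\qquad\frac{v_{j+1}}{v_j}-1=\eta\,\frac{1-r_jr_{j+1}}{1+r_{j+1}^2}\ge\frac45\eta\quad(j<k).\tag{4}$$
Type $j<k$ has probability $F_j=v_1/v_j-v_1/v_{j+1}$, and type $k$ has probability $F_k=v_1/v_k$. Thus $\sum_{l\ge j}F_l=v_1/v_j$.

**Quality of an Experiment.** Define
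$$C_j^P(x,b)=\frac{x_0\,\ell_0^P(b)}{r_j}+\frac{r_j}d\sum_{i=1}^dx_i\,\ell_i^P(b),\qquad q_j^P(E)=2-\sum_{x\in E}\min_{b\in A}C_j^P(x,b).$$
In $I_P$, the value of $E$ to type $j$ is $1-2v_j+v_jq_j^P(E)$. He therefore chooses an option maximizing $v_jq_j^P(E)-t$, which we call his *surplus*.

For $y\in\mathbb R^d$, let $\bar y$ denote the average of its coordinates. The next lemma bounds the loss on signals that miss the planted actions.

**Lemma 9.** *Let $x=(1,y_1^2,\dots,y_d^2)$, where $y\in(0,1]^d$ and each $4r_jy_i$ is an integer power of $\lambda$. Suppose $b_i\ne r_jy_i$ for all $b\in P$ and $i\in[d]$. Then $C_j^P(x,b)\ge2\bar y$ for every $b\in A$.*

*Proof of Lemma 9.* The quantity $C_j^\emptyset(x,b)$ is the average over $i$ of $c(b_i)/r_j+r_jy_i^2c'(b_i)$. If $b_i=\bot$, this term is $1/r_j\ge2y_i$. Otherwise it is $y_i(s+1/s)\ge2y_i$, where $s=b_i/(r_jy_i)$. This settles the case $b\notin P$.

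If $b\in P$, then in every coordinate $s$ is an integer power of $\lambda$ other than $1$. Hence $s+1/s\ge2+\eta^2/\lambda\ge2+3\gamma$. The claim follows because $(1-\gamma)(2+3\gamma)\ge2$. $\square$

Let $q^*=2-1/(4r_k)\in[1,2]$. Part (d) below is the scaling symmetry.

**Lemma 10.** *For every $P\subseteq H_{K+2}$, type $j$ and experiment $E$:*

- *(a) $q_j^P(E_0)=0$.*
- *(b) $q_j^P(E)\le q^*$, with equality if $j=k$ and $E$ is fully informative.*
- *(c) $0\le q_j^P(E)-q_j^\emptyset(E)\le2\gamma$.*
- *(d) If $P\subseteq H_{K+1}$ and $j<k$, then $q_{j+1}^{\lambda P}(E)\ge q_j^P(E)$.*

*Proof of Lemma 10.* (a) Since $r_j>g_{K+2}$, Lemma 9 applies with $y=(1,\dots,1)$. The action $(r_j,\dots,r_j)$ attains the bound $2$.

(b) Since $(1-\gamma)\lambda\ge1$, every action has $\ell_0^P\ge1/4$. Hence $q_j^P(E)\le2-1/(4r_j)\le q^*$. A fully informed buyer attains the first bound by playing $(g_0,\dots,g_0)$ in state $0$ and $(\bot,\dots,\bot)$ in every other state.

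(c) We have $(1-\gamma)C_j^\emptyset\le C_j^P\le C_j^\emptyset$. Also $\sum_{x\in E}\min_bC_j^\emptyset(x,b)\le2$, because the buyer can always play $(r_j,\dots,r_j)$.

(d) Given an action $b$, define $b'$ as follows. If $b_i\in G$ and $\lambda b_i\le1$, let $b_i'=\lambda b_i$. Otherwise let $b_i'=\bot$. In every case, $c(b_i')\le\lambda c(b_i)$ and $c'(b_i')\le c'(b_i)/\lambda$. If $b\in P$, then $b'=\lambda b\in\lambda P$. Since $r_{j+1}=\lambda r_j$, we get $C_{j+1}^{\lambda P}(x,b')\le C_j^P(x,b)$ for every signal $x$. $\square$

### 4.2 Revenue with and without the Planted Action

Write $\mathrm{Rev}_P$ and $\mathrm{OPT}_P$ for revenues in $I_P$, and define the threshold
$$\tau=v_1\big(q^*+(k-1)\gamma\big).$$

**Lemma 11.** *We have $\mathrm{OPT}_\emptyset\le v_1q^*$. Moreover, for every menu $\mathcal M$ and every $a\in H_K$,*
$$\mathrm{Rev}_a(\mathcal M)+\mathrm{Rev}_{\lambda a}(\mathcal M)\le2\tau.$$

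*Proof of Lemma 11.* Fix $\mathcal M$ and let
$$\psi_j(P)=\max_{(E,t)\in\mathcal M}\big\{q_j^P(E)-t/v_j\big\}.$$
By Lemma 10(a), $\psi_j(P)\ge0$. Let $P\subseteq H_{K+1}$, and let $(E_j,t_j)$ be the choice of type $j$ in $I_P$. For $j<k$, Lemma 10(d) gives
$$\psi_{j+1}(\lambda P)\ge q_j^P(E_j)-\frac{t_j}{v_{j+1}}=\psi_j(P)+\frac{F_jt_j}{v_1}.$$
For $j=k$, Lemma 10(b) gives $q^*\ge\psi_k(P)+F_kt_k/v_1$. Summing these inequalities and using $\psi_1(P)\ge0$, we obtain
$$\frac{\mathrm{Rev}_P(\mathcal M)}{v_1}\le q^*+\sum_{j=2}^k\big(\psi_j(\lambda P)-\psi_j(P)\big).\tag{5}$$

Taking $P=\emptyset$ proves the first claim. For the second, add (5) for $P=\{a\}$ and $P=\{\lambda a\}$. The terms $\psi_j(\lambda a)$ cancel. By Lemma 10(c), each remaining difference $\psi_j(\lambda^2a)-\psi_j(a)$ is at most $2\gamma$. $\square$

A seller who knows the planted action can exceed $\tau$. Case (ii) of the next lemma is needed only in Section 5.

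**Lemma 12.** *Let $P\subseteq H_{K+1}$ be nonempty. Suppose that either (i) $|P|=1$, or (ii) $k=2$ and every coordinate of every action in $P$ is some $g_m$ with $m$ even. Then*
$$\mathrm{OPT}_P\ \ge\ v_1\big(q^*+\tfrac32(k-1)\gamma\big)\ >\ \tau+\frac k{40000K^2}.$$

*Proof of Lemma 12.* Fix $a\in P$. For $1\le j<k$, put $y^j=a/r_j$. By (3), each coordinate of $y^j$ lies in $[3/4,1/\lambda]$. Let $E_j$ have the two signals
$$x^j=\big(1,(y_1^j)^2,\dots,(y_d^j)^2\big)\qquad\text{and}\qquad\mathbf 1-x^j.$$
Let $E_k$ be fully informative. Set $\alpha_0=0$, $\alpha_k=q^*$, $\beta_k=0$, and
$$\alpha_j=2-2\bar y^j,\qquad\beta_j=\tfrac32\gamma\qquad(1\le j<k).$$
We claim that for every type $l$,
$$q_l^P(E_l)\ge\alpha_l+\beta_l,\qquad q_l^P(E_j)\le\alpha_j\quad\text{for all }j\in\{0,\dots,k\}\setminus\{l\}.\tag{6}$$

For the experiments $E_0$ and $E_k$, this is Lemma 10(a) and (b). Consider $E_j$ with $1\le j<k$. Its second signal is never sent in state $0$, so the action $(\bot,\dots,\bot)$ has zero loss on it. On the first signal,
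$$C_j^P(x^j,a)=2(1-\gamma)\bar y^j\le2\bar y^j-\tfrac32\gamma.$$
For $l\ne j$, we have $r_ly_i^j=\lambda^{l-j}a_i$. In case (i) this differs from $a_i$, and in case (ii) it has an odd index. In both cases Lemma 9 applies to type $l$, which proves (6).

Next we bound the increments of $\alpha$. We have $\alpha_k\ge1\ge\alpha_{k-1}$, and
$$\alpha_j-\alpha_{j-1}\ge2\eta\bar y^j\ge\tfrac32\eta\qquad(1\le j<k).\tag{7}$$
For $j\ge2$ this follows from $y^{j-1}=\lambda y^j$. For $j=1$ it follows from $\lambda\bar y^1\le1$.

Offer $E_j$ at price $t_j$, where $t_0=0$ and
$$t_j-t_{j-1}=v_j(\alpha_j-\alpha_{j-1}+\beta_j).$$
The prices are nondecreasing, and $t_k\le(2+\frac32k\gamma)/12\le1$. Fix a type $l$ and put $S(j)=v_l\alpha_j-t_j$. Then
$$S(j)-S(j-1)=(v_l-v_j)(\alpha_j-\alpha_{j-1})-v_j\beta_j.$$
For $j\ge l$ this is nonpositive. For $j<l$, by (4) and (7), it is at least $v_j(\frac65\eta^2-\frac38\eta^2)>0$. So $S$ is maximized at $l-1$, and $S(l-1)=S(l)+v_l\beta_l$.

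By (6), type $l$ has surplus at least $S(l)+v_l\beta_l$ from option $l$, and at most $S(j)$ from each option $j\ne l$. So option $l$ is optimal for him. The revenue is therefore at least
$$\sum_{j=1}^kF_jt_j=\sum_{j=1}^k\frac{v_1}{v_j}(t_j-t_{j-1})=v_1\big(q^*+\tfrac32(k-1)\gamma\big).$$
This exceeds $\tau$ by
$$\tfrac12v_1(k-1)\gamma\ \ge\ \frac12\cdot\frac1{17}\cdot\frac k2\cdot\frac1{576K^2}=\frac k{39168K^2}.\qquad\square$$

### 4.3 What a Query Reveals

For a belief $\mu$, let $\ell(\mu,b)=\sum_\omega\mu_\omega\ell_\omega(b)$ and $\rho(\mu)=\min_{b\in A}\ell(\mu,b)$. Say that $\mu$ *exposes* $a\in H_{K+1}$ if $(1-\gamma)\ell(\mu,a)\le\rho(\mu)$. If $\mu$ does not expose $a$, then $I_a$ and $I_\emptyset$ have the same best responses to $\mu$, and $a$ is not among them.

**Lemma 13.** *A belief with $\mu_0=0$ exposes no action. If $\mu_0>0$, let $m_i^*$ minimize*
$$\varphi_i(m)=g_m+\frac{d\mu_i}{\mu_0\,g_m}$$
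*over $m\in[K+1]$. Then every exposed action $(g_{m_1},\dots,g_{m_d})$ satisfies $\sum_i|m_i-m_i^*|\le3d$. In particular, a belief exposes at most $24^d$ actions.*

*Proof of Lemma 13.* The action $(\bot,\dots,\bot)$ shows that $\rho(\mu)\le\mu_0$. Actions in $H_{K+1}$ have positive loss in every state, so none is exposed when $\mu_0=0$.

Let $\mu_0>0$, and let $a=(g_{m_1},\dots,g_{m_d})$ be exposed. Then $\ell(\mu,a)=\frac{\mu_0}d\sum_i\varphi_i(m_i)$ and $\rho(\mu)\le\frac{\mu_0}d\sum_i\varphi_i(m_i^*)$. Hence
$$\frac{\mu_0}d\sum_i\big(\varphi_i(m_i)-\varphi_i(m_i^*)\big)\le\ell(\mu,a)-\rho(\mu)\le\frac\gamma{1-\gamma}\rho(\mu)\le2\gamma\mu_0.\tag{8}$$
For $m\ge1$,
$$\varphi_i(m+1)-2\varphi_i(m)+\varphi_i(m-1)=\frac{\eta^2}\lambda\varphi_i(m)\ge\frac{\eta^2}\lambda g_1=\gamma.$$
Walk from $m_i^*$ to $m_i$ in unit steps. The first step does not decrease $\varphi_i$, so each later step increases it by at least $\gamma$. Thus $\varphi_i(m_i)-\varphi_i(m_i^*)\ge\gamma(|m_i-m_i^*|-1)$. Together with (8), this gives $\sum_i|m_i-m_i^*|\le3d$.

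Finally, the number of vectors $\xi\in\mathbb Z^d$ with $\|\xi\|_1\le3d$ is at most $2^{3d}\sum_{\xi\in\mathbb Z^d}2^{-\|\xi\|_1}=24^d$. $\square$

*Proof of Theorem 8.* Let the oracle break ties according to a fixed order on $A$, and use the same bound $L$ for all the instances. Draw $a\in H_K$ and $\sigma\in\{0,1\}$ uniformly and independently, and run the algorithm on $I_{\lambda^\sigma a}$.

Suppose the algorithm makes at most $T$ queries, and fix its random bits. Let $\mathcal M$ be its output on $I_\emptyset$. By Lemma 13, its queries on $I_\emptyset$ expose at most $24^dT$ actions. Given $\sigma$, the planted action is uniform on a set of size $K^d$. So it is exposed with probability at most $T(24/K)^d$.

If the planted action is not exposed, the algorithm receives the same answers as on $I_\emptyset$ and outputs $\mathcal M$. By Lemma 12, $\mathcal M$ is $\varepsilon$-optimal only if its revenue exceeds $\tau$. By Lemma 11, for each $a$ this happens for at most one value of $\sigma$. The success probability is therefore at most $\frac12+T(24/K)^d$. Averaging over the random bits, success probability $2/3$ requires $T\ge\frac16(K/24)^d$.

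Taking $k=2$ and $K=48$ gives the bound for $\varepsilon=10^{-8}$. For arbitrary $k\ge2$ and $\varepsilon\le10^{-5}$, put
$$k'=\min\Big\{k,\Big\lfloor\frac1{40000\varepsilon}\Big\rfloor\Big\},\qquad K=\Big\lfloor\frac{\sqrt{k'/\varepsilon}}{200}\Big\rfloor.$$
Then $K\ge k'\ge2$ and $\varepsilon\le k'/(40000K^2)$. Also $k'\ge\min\{k,1/\varepsilon\}/80000$, so $K\ge\sqrt{k'/\varepsilon}/400\ge R/120000$. Therefore
$$Q(n,k,\varepsilon)\ge Q(n,k',\varepsilon)\ge(K/144)^d\ge(10^{-8}R)^d.$$
The upper bound is Theorem 3. $\square$

## 5 Hardness with an Efficient Best Response Oracle

We now give the algorithm a complete succinct description of the instance. The planted actions will encode the satisfying assignments of a formula. An error-correcting code ensures that computing a best response requires checking only one assignment. Recall that ETH asserts that, for some $c>0$, 3-SAT on $N$ variables cannot be solved in time $O(2^{cN})$.

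**Theorem 14.** *There are absolute constants $\varepsilon_0,c_0>0$ such that the following holds for each fixed $\varepsilon\le\varepsilon_0$. There is a family of succinctly described two-type instances $I$, with payoffs and best responses computable in polynomial time, on which computing an $\varepsilon$-optimal menu is NP-hard. Under ETH, it cannot be done in time $(1/\varepsilon)^{c_0n}\cdot\mathrm{poly}(|I|)$.*

*Proof of Theorem 14.* There are absolute constants $C_1,\zeta>0$ and, for every $\nu$, a binary code with $\nu$ message bits and block length $d\le C_1\nu$ that can be encoded, and decoded from $\zeta d$ errors, in polynomial time (see, e.g., [16]).

Fix an even integer $J\ge6/\zeta$. Let $s$ be the largest integer for which $K=J2^s$ satisfies $\varepsilon\le1/(20000K^2)$. If $\varepsilon_0$ is small enough, then $s\ge\frac14\log_2(1/\varepsilon)\ge1$.

*The instance.* Let $\Phi$ be a 3-CNF formula, padded to have $s\nu$ variables. Split an assignment into $s$ blocks of $\nu$ bits, and encode each block. For $i\in[d]$, let $z_i\in\{0,\dots,2^s-1\}$ be the integer whose binary digits are the $i$-th bits of the $s$ codewords. Associate with the assignment the action
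$$\big(g_{J(z_1+1)},\dots,g_{J(z_d+1)}\big)\in H_K.$$
Let $P$ be the set of actions associated with satisfying assignments, and take the instance $I_P$ with $k=2$. It is described by $\Phi$. Membership in $P$ can be tested by decoding, re-encoding and evaluating $\Phi$, so payoffs are computable in polynomial time.

*The oracle.* Given a belief $\mu$, find an action $b$ with $\ell(\mu,b)=\rho(\mu)$ by minimizing over each coordinate separately. In $I_P$, only an exposed action of $P$ can be better than $b$. If $\mu_0=0$, there is none.

Otherwise, compute $m^*$ as in Lemma 13, and suppose $(g_{m_1},\dots,g_{m_d})\in P$ is exposed. Then $|m_i-m_i^*|\ge J/2$ for at most $6d/J\le\zeta d$ coordinates. Rounding each $m_i^*$ to a nearest element of $\{J,2J,\dots,K\}$ recovers $z_i$ in all other coordinates. Decoding the $s$ resulting words recovers the action. The oracle therefore decodes one candidate, tests whether it lies in $P$, and if so compares it with $b$.

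*The reduction.* If $\Phi$ is unsatisfiable, then $P=\emptyset$, and every menu earns less than $\tau$ by Lemma 11. If $\Phi$ is satisfiable, every $\varepsilon$-optimal menu earns more than $\tau$ by Lemma 12(ii). Using the oracle, we can compute the exact revenue of a menu in time bounded by a fixed polynomial in $|\Phi|$ and the length of the menu. This proves NP-hardness.

Finally, $(1/\varepsilon)^{c_0n}\le2^{4c_0s(C_1\nu+1)}$. An algorithm with the stated running time would decide 3-SAT on $s\nu$ variables in time $2^{O(c_0)s\nu}\cdot\mathrm{poly}(|\Phi|)$, where the constant in $O(c_0)$ is absolute. For small enough $c_0$, this contradicts ETH. $\square$

## 6 Further Extensions and Future Directions

### 6.1 Extensions

**Payoff Queries.** Suppose the algorithm may also name an action and ask for its payoff vector. Such a query distinguishes $I_\emptyset$ from $I_a$ for at most one $a$. So Theorem 8 holds unchanged when both kinds of query are counted.

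**Estimating the Optimal Revenue.** The bounds of Theorem 8 also hold for estimating $\mathrm{OPT}$ to within $\varepsilon$. For the upper bound, the proof of Theorem 3 shows that the optimal revenue for $B$ is within $\varepsilon/2$ of $\mathrm{OPT}$. For the lower bound, Lemmas 11 and 12 give $\mathrm{OPT}_a-\mathrm{OPT}_\emptyset>3\varepsilon$. A successful algorithm run on $I_\emptyset$ must therefore expose each $a\in H_K$ with probability at least $1/3$. By Lemma 13, this takes at least $\frac13(K/24)^d$ queries.

### 6.2 Future Directions

1. We have not optimized the constants in the base, and they are far apart. In particular, our results do not identify the largest constant $\varepsilon$ for which exponentially many queries are needed.
2. The hard instances are built for the purpose. Which natural action spaces, such as paths or matroid bases, admit a PTAS when the number of states is part of the input?
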